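\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\domdim}{\operatorname{domdim}}
\newcommand{\codomdim}{\operatorname{codomdim}}
\newcommand{\sdomdim}{\operatorname{sdomdim}}
\newcommand{\Def}{\operatorname{Def}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\grade}{\operatorname{grade}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\Cyc}{\operatorname{Cyc}}
\newcommand{\op}{\operatorname{op}}
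\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Higher Auslander and Auslander-Gorenstein Nakayama algebras]{The classification of higher Auslander and Auslander-Gorenstein Nakayama algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We list all Nakayama algebras that are higher Auslander algebras, with their Kupisch series. Those of global dimension $d$ correspond to linear or cyclic compositions with parts in the interval $(d/2,d]$. The list is deduced from a classification of all Auslander-Gorenstein Nakayama algebras by plane forests, which also gives a continued fraction for the number of Auslander regular linear Nakayama algebras.
\end{abstract}

\maketitle

\section*{Introduction}

Throughout, an algebra is a finite dimensional bound quiver algebra over a field $K$. It is a \emph{higher Auslander algebra} if its global dimension and its dominant dimension are equal to the same integer $d\geq 2$. By Iyama's correspondence \cite{Iya}, these are the endomorphism algebras of $(d-1)$-cluster tilting modules. This article determines which Nakayama algebras are of this kind. As in \cite{MMZ}, a connected Nakayama algebra is called an LNakayama algebra or a CNakayama algebra according as its quiver is a line or a cycle. The \emph{defect} $\Def(A)$ counts the indecomposable injective $A$-modules that are not projective.

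Madsen, Marczinzik and Zaimi \cite{MMZ} settled the case $d\geq n$, where $n$ is the number of simple modules: there is exactly one algebra for each $d$ with $n\leq d\leq 2n-2$. Sen \cite{Sen} reduced the cyclic case to the linear one by syzygy filtration, found the global dimensions that occur for the cyclic quiver, and proved the existence conjecture of \cite{MMZ}. Ringel \cite{Rin2} classified the linear algebras whose Kupisch series first increases and then decreases. Sen, Todorov and Zhu \cite{STZ} classified the cyclic algebras with $d=3,4$, and gave a recursive construction of the minimal Auslander-Gorenstein Nakayama algebras of infinite global dimension. The result closest to ours is due to Shen \cite{Sh2}, who decides from the resolution quiver of a given Nakayama algebra whether it is minimal Auslander-Gorenstein.

Our first main theorem is the complete list, with no condition on $n$, on $d$ or on the Kupisch series.

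\begin{theorem*}
Let $d\geq 2$ and $n,r\geq 1$. Consider the isomorphism classes of higher Auslander algebras with $n$ simple modules, global dimension $d$ and defect $r$.
\begin{enumerate}
\item The LNakayama algebras among them correspond bijectively to the integer sequences $(a_1,\dots,a_{r-1})$ with
$$d/2<a_t\leq d \quad\text{and}\quad a_1+\dots+a_{r-1}=n-d-1.$$
\item The CNakayama algebras among them correspond bijectively to the integer sequences $(a_1,\dots,a_r)$, taken up to rotation, with
$$d/2<a_t\leq d \quad\text{and}\quad a_1+\dots+a_r=n,$$
where for odd $d$ the sequence with all entries equal to $(d+1)/2$ is omitted.
\end{enumerate}
\end{theorem*}

The Kupisch series are given by closed formulas, and the same formulas produce all minimal Auslander-Gorenstein Nakayama algebras (Theorem \ref{thm:main}). For $d\geq n$ only the cyclic sequence $(n)$ remains, which is the algebra found in \cite{MMZ}. As a consequence we answer the question from \cite{MMZ} of which global dimensions occur for the linear quiver (Theorem \ref{thm:spectrum}).

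Higher Auslander algebras are a small part of the class of Auslander-Gorenstein algebras, and our method handles the whole class. Kl\'asz \cite{Kla} reduced the classification of Auslander-Gorenstein monomial algebras to Nakayama algebras. For these there are criteria in terms of the Auslander-Reiten map \cite{Kla}, of syzygy filtration \cite{Sh3} and, in the linear case, of the Coxeter matrix \cite{KKM}. We encode an arbitrary Nakayama algebra by an integer $w\geq1$ and a periodic sequence $(L_i,R_i)_{i\in\Z}$ of pairs of plane forests, which can be chosen freely. The global dimension is finite exactly when $w=1$. Call a forest \emph{steep} if its trees, and the subtrees at the children of each node, have strictly decreasing heights from left to right.

\begin{theorem*}
A Nakayama algebra of infinite global dimension is Auslander-Gorenstein if and only if every $L_i$ is empty and every $R_i$ is steep. A Nakayama algebra of finite global dimension is Auslander regular if and only if the following hold.
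\begin{enumerate}
\item Every $R_i$ is steep, and every tree of every $L_i$ is steep.
\item Give a tree of height $h$ the label $i+h$ if it lies in $L_i$ and $i+h+1$ if it lies in $R_i$. In the list $\dots,L_0,R_0,L_1,R_1,\dots$, no tree of any $L_i$ is preceded by a tree with a larger label.
\end{enumerate}
\end{theorem*}

The dominant Auslander-Gorenstein Nakayama algebras are singled out in Theorem \ref{thm:dominant}. The enumeration of Auslander regular linear Nakayama algebras is Problem 1.8.2 of the survey \cite{KM}. It is also stated as open in \cite{KKM}, where work in progress on it is announced. We solve it as follows, and treat the cyclic case as well (Theorem \ref{thm:count}).

\begin{theorem*}
Define polynomials by $F_{-1}=0$, $F_0=1$ and $F_{h+1}=F_h\,(1+zF_h-zF_{h-1})$. The generating function of the Auslander regular LNakayama algebras, counted by the number of simple modules, is
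$$\cfrac{zF_0}{1-\cfrac{zF_1}{1+zF_0-\cfrac{zF_2}{1+zF_1-\cfrac{zF_3}{1+zF_2-\cdots}}}}=z+z^2+2z^3+4z^4+9z^5+21z^6+50z^7+121z^8+\cdots.$$
\end{theorem*}

Along the way we lower the bound $2n-\Def(A)$ of \cite{MMZ} for the super dominant dimension by one, and show that the new bound is attained for every defect (Theorem \ref{thm:bound}).

The tools go back to the function of Gustafson \cite{Gus}, the function $\psi$ of Madsen \cite{Mad}, and the resolution quiver studied by Ringel \cite{Rin1} and Shen \cite{Sh1}. The lift of the resolution quiver to the integers is also used in \cite{HSZ}, and ordered trees are used for linear Nakayama algebras in \cite{KMMRS}. Our approach is to keep the planar structure of the injective resolution quiver, so that algebras can be constructed and counted from it.

\section{Preliminaries}

Modules are finite dimensional right modules, and \cite{ARS} is our reference for the basic theory. Let $I^\bullet$ be the minimal injective coresolution of a module $M$. Then $\domdim(M)$ is the least $t$ such that $I^t$ is not projective, and $\codomdim(M)$ is defined dually. The \emph{grade} of $M$ is the least $t$ with $\Ext^t_A(M,A)\neq0$. The \emph{super dominant dimension} $\sdomdim(A)$ is the sum of the numbers $\domdim(P)$ over the indecomposable projective modules $P$ that are not injective.

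Let $A$ be Gorenstein, and let $I^\bullet$ be the minimal injective coresolution of $A$. We call $A$
\begin{itemize}
\item \emph{Auslander-Gorenstein} if $\pd(I^t)\leq t$ for all $t$, and \emph{Auslander regular} if moreover its global dimension is finite;
\item \emph{dominant Auslander-Gorenstein} \cite{CIM} if $\id(P)\leq\domdim(P)$ for all indecomposable projective modules $P$;
\item \emph{minimal Auslander-Gorenstein of dimension $d\geq2$} \cite{IS} if $\id(A)=\domdim(A)=d$.
\end{itemize}
The higher Auslander algebras are the minimal Auslander-Gorenstein algebras of finite global dimension.

\begin{lemma}\label{lem:criteria}
Let $\mathcal I$ be the set of indecomposable injective non-projective $A$-modules.
\begin{enumerate}
\item $A$ is Auslander-Gorenstein if and only if $\grade(S)=\pd(I(S))<\infty$ for each simple module $S$, where $I(S)$ is its injective envelope.
\item $A$ is dominant Auslander-Gorenstein if and only if it is Auslander-Gorenstein and $\pd(I)=\codomdim(I)$ for all $I\in\mathcal I$.
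\item $A$ is minimal Auslander-Gorenstein of dimension $d$ if and only if it is Auslander-Gorenstein, $\mathcal I\neq\emptyset$, and $\pd(I)=d$ for all $I\in\mathcal I$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is \cite[Theorem 3.3]{KMT}; see also \cite[Section 3]{Sh3}.

For (2), compare \cite{CIM}. Let $P$ be indecomposable projective with $0<\id(P)=t\leq\domdim(P)$. Its minimal injective coresolution is then also the minimal projective resolution of the module $\Omega^{-t}(P)\in\mathcal I$. If this holds for all non-injective $P$, then by counting every member of $\mathcal I$ arises in this way. This gives one implication, and the dual argument gives the other.

For (3), note that $I(S)$ first occurs in the minimal injective coresolution of $A$ in degree $\grade(S)$. So $\domdim(A)$ is the minimum of $\grade(S)$ over the $S$ with $I(S)\in\mathcal I$, while the Gorenstein dimension is the maximum of the numbers $\pd(I(S))$. Now apply (1).
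\end{proof}

A \emph{Kupisch function of period $n$} is a non-decreasing map $f\colon\Z\to\Z$ with $f(i)>i$ and $f(i+n)=f(i)+n$. The number $n$ is part of the datum and need not be minimal. Put $c_i=f(i)-i$. The algebra of $f$ is the path algebra of the cycle with vertices $\Z/n\Z$ and arrows $i\to i+1$, modulo the paths of length $c_i$ starting at $i$. Its Kupisch series is $[c_0,\dots,c_{n-1}]$.

This algebra is a CNakayama algebra if no entry of the Kupisch series is $1$, and an LNakayama algebra if exactly one entry is $1$. Otherwise it is disconnected. Every connected Nakayama algebra arises in this way, and it determines $f$ up to a translation of $\Z$. We count $K$ as an LNakayama algebra.

For $x<y\leq f(x)$, let $[x,y)$ be the uniserial module with composition factors $S_x,\dots,S_{y-1}$ from top to socle, with indices read modulo $n$. We identify it with the set $\{x,\dots,y-1\}$ when convenient, and put $[x,x)=0$. Then $P_x=[x,f(x))$ and $\Omega[x,y)=[y,f(x))$. Thus the syzygies of $M=[v_0,v_1)$ are
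\begin{equation}\label{eq:syz}
\Omega^t(M)=[v_t,v_{t+1}),\qquad\text{where } v_{t+2}=f(v_t),
\end{equation}
up to and including the first one that vanishes.

For a plane forest $L$, let $|L|$ be its number of nodes. Let $L^s$ be the sequence of its nodes of depth $s$ from left to right, where roots have depth $1$. A single node has height $0$, and the empty forest has height $-1$. A \emph{path} is a tree in which no node has two children.

If $X(z)$ counts a class of objects of positive size, then the non-empty sequences of such objects up to rotation are counted by
$$\Cyc(X)=\sum_{l\geq1}\frac{\varphi(l)}{l}\log\frac1{1-X(z^l)},$$
where $\varphi$ is Euler's function \cite[Theorem I.1]{FS}.

\section{Nakayama algebras and plane forests}

Fix a Kupisch function $f$ of period $n$, with algebra $A$. The \emph{children} of $i\in\Z$ are the integers $j$ with $f(i)\leq j<f(i+1)$, in their natural order. So $i$ has $c_{i+1}-c_i+1$ children, and we call $i$ a \emph{leaf} if it has none.

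Every $j$ has a unique parent $\psi(j)$. The map $\psi$ is non-decreasing, with $\psi(j)<j$ and $\psi(j+n)=\psi(j)+n$. Conversely, each map with these properties comes from exactly one Kupisch function, namely $f(i)=\min\{j\mid\psi(j)\geq i\}$. Modulo $n$, the map $\psi$ is the function of \cite{Mad}.

Call $j$ \emph{last} if it is the last child of its parent, and let $Y_j$ be the set of siblings of $j$ that are larger than $j$. The longest uniserial module with socle $S_j$ is its injective envelope $I_j$, so
\begin{equation}\label{eq:inj}
I_j=[\psi(j)+1,j+1)\qquad\text{and}\qquad\Omega(I_j)=Y_j.
\end{equation}
Hence $I_j$ is projective if and only if $j$ is last. Likewise $P_x$ is injective if and only if $x-1$ is not a leaf.

For a finite set $X\subset\Z$, let $h(X)$ be the supremum of the $s\geq0$ such that $X$ has descendants in generation $s$. Here generation $0$ is $X$ itself, and $h(\emptyset)=-1$. Call $j$ \emph{regular} if $h(j)=\infty$. This means that the class of $j$ lies on a cycle of the map induced by $\psi$ on $\Z/n\Z$. Therefore $\psi$ restricts to an increasing bijection of the set of regular integers. Enumerate this set as $\dots<p_0<p_1<\cdots$. Then there are integers $m,w\geq1$ with
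$$p_{i+m}=p_i+n\qquad\text{and}\qquad\psi(p_{i+w})=p_i\qquad\text{for all } i.$$

The children of $p_i$ that are smaller than $p_{i+w}$, together with their descendants, form a finite plane forest $L_i$. The children larger than $p_{i+w}$ give a forest $R_i$ in the same way. Each non-regular integer is a node of exactly one of these forests. The \emph{gap} $\Gamma_i$ is the increasing sequence of the integers strictly between $p_i$ and $p_{i+1}$.

A \emph{forest datum} consists of integers $m,w\geq1$ and finite plane forests $L_i,R_i$ for $i\in\Z$ that depend only on $i$ modulo $m$. Its \emph{size} is $m+\sum_{i=0}^{m-1}(|L_i|+|R_i|)$.

\begin{proposition}\label{prop:bijection}
The construction above is a bijection between Kupisch functions of period $n$ up to translation and forest data of size $n$ up to a shift of the index $i$. The gaps are the concatenations
\begin{equation}\label{eq:gap}
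\Gamma_i=R^1_{i-w}\,R^2_{i-2w}\,R^3_{i-3w}\cdots\ \cdots L^3_{i+1-3w}\,L^2_{i+1-2w}\,L^1_{i+1-w}.
\end{equation}
\end{proposition}

\begin{proof}
As $\psi$ is non-decreasing, $\Gamma_{i+w}$ consists of $R_i^1$, followed by the children of the elements of $\Gamma_i$, followed by $L_{i+1}^1$. The heights of non-regular integers are bounded, so iteration gives \eqref{eq:gap}. Thus the datum determines both the order and the map $\psi$, and hence $f$ up to translation.

Conversely, take a datum of size $n$. Let $V$ consist of symbols $p_i$ and of the nodes of all $L_i$ and $R_i$, for $i\in\Z$. Order $V$ by placing the finite sequence \eqref{eq:gap} between $p_i$ and $p_{i+1}$. Then $V\cong\Z$ as an ordered set, and the shift $i\mapsto i+m$ becomes translation by $n$.

Let $\psi$ send $p_{i+w}$ and the roots of $L_i$ and $R_i$ to $p_i$, and every other node to its parent. By \eqref{eq:gap}, it maps the segment from $p_{i+w}$ to $p_{i+w+1}$ monotonically into the segment from $p_i$ to $p_{i+1}$. So $\psi$ is non-decreasing, and $\psi(v)<v$ for all $v$ because $w\geq1$. It also commutes with translation by $n$, and so comes from a Kupisch function. The regular elements are the $p_i$, and the forests are the given ones.
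\end{proof}

\begin{example}
For the Kupisch series $[2,3,3,2,1]$ we have $m=2$ and $w=1$, and we may take $p_0=1$ and $p_1=4$. The forests $L_0$, $R_0$ and $R_1$ are empty. The forest $L_1$ consists of the root $5$ and its children $7$ and $8$.
\end{example}

Parts (2) and (3) of the next lemma restate results of \cite{Mad} and \cite{Sh1} in this language.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item Each $P_x$ contains exactly $w$ regular integers.
\item For $M=[x,y)\neq0$ we have $\pd(M)=\min\{2h(M)+1,\ 2h(\Omega M)+2\}$.
\item $A$ has finite global dimension if and only if $w=1$.
\item $c_v=1$ if and only if $w=1$ and $v=p_i$ for some $i$ with $\Gamma_i=L_i^1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $p_{i-1}<x\leq p_i$. Then $\psi(p_{i+w-1})<x\leq\psi(p_{i+w})$, that is, $p_{i+w-1}<f(x)\leq p_{i+w}$.

(2) In \eqref{eq:syz}, the interval $[v_{2s},v_{2s+1})$ is generation $s$ of $M$, and $[v_{2s+1},v_{2s+2})$ is generation $s$ of $\Omega M$. The first empty interval has index $\pd(M)+1$.

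(3) If $w=1$, then by (1) one of $M$ and $\Omega M$ contains no regular integer, so $\pd(M)$ is finite. If $w\geq2$, both contain one for $M=[p_0,p_0+1)$.

(4) By (1), $c_v=1$ forces $w=1$ and $v=p_i$. In that case $P_{p_i}$ consists of $p_i$ and the elements of $\Gamma_i$ outside $L_i^1$.
\end{proof}

\section{The optimal bound for the super dominant dimension}

Starting at $j$, pass repeatedly to the first child. Let $\lambda(j)\in\{0,1,\dots,\infty\}$ be the number of steps needed to reach a leaf. Define $\rho(j)$ in the same way with last children. Both numbers are at most $h(j)$. Write $j^+$ for the last child of $\psi(j)$.

We begin with a vanishing criterion for $\Ext^1$; compare \cite{Rin1}.

\begin{lemma}\label{lem:ext}
Let $N=[x,y)$ be non-zero and non-projective. Then $\Ext^1_A(N,A)\neq0$ if and only if $x$ is a leaf.
\end{lemma}

\begin{proof}
Suppose that $x$ is a leaf. Then $\rad P_x\cong P_{x+1}$ is projective and contains $\Omega N$. An extension of this inclusion to $P_x$ would be non-zero on the socle and hence injective. This is impossible by length, so $\Ext^1_A(N,P_{x+1})\neq0$.

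Suppose that $f(x)<f(x+1)$, and let $g\colon\Omega N\to P_u$ be non-zero. Its image is a quotient $[y,y')$ of $\Omega N$ and a submodule of $P_u$. After changing $u$ by a multiple of $n$, the image is $\rad^{y-u}P_u$ and $f(u)=y'\leq f(x)<f(x+1)$. Thus $u\leq x$.

The module $\Omega N$ is generated by the path $\pi$ of length $y-x$ from $x$ to $y$. The element $g(\pi)$ is a linear combination of paths that end at $y$ and have length at least $y-u\geq y-x$. Each of them ends with $\pi$, so $g(\pi)=a\pi$ for some $a\in e_uAe_x$. Left multiplication by $a$ extends $g$ to $P_x$.
\end{proof}

\begin{proposition}\label{prop:formulas}
If $j$ is not last, then
\begin{align*}
\pd(I_j)&=\min\{2h(I_j)+1,\ 2h(Y_j)+2\},\\
\grade(S_j)&=\min\{2\lambda(j)+1,\ 2\lambda(j+1)+2\}<\infty,\\
\codomdim(I_j)&=\min\{2\rho(j)+1,\ 2\rho(j^+)+2\}.
\end{align*}
\end{proposition}

\begin{proof}
The first formula follows from \eqref{eq:inj} and Lemma \ref{lem:basic}(2).

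For the second, use \eqref{eq:syz} with $v_0=j$ and $v_1=j+1$. Since $I_j$ is not projective, $\Hom_A(S_j,A)=0$, and in particular $v_1<v_2$. If $v_t$ is not a leaf, then $v_{t+2}$ is its first child. So the first leaf among the $v_t$ has index
$$t_0=\min\{2\lambda(j),\ 2\lambda(j+1)+1\}.$$
This is finite, because at most one of the siblings $j$ and $j+1$ is regular. If $v_t<v_{t+1}$ and $v_t$ is not a leaf, then $v_{t+2}<f(v_t+1)\leq v_{t+3}$. Hence $v_0<\dots<v_{t_0+2}$, and $\Omega^t(S_j)$ is non-zero and non-projective for $t\leq t_0$. Lemma \ref{lem:ext} now gives $\grade(S_j)=t_0+1$.

For the third, use \eqref{eq:syz} with $M=I_j$. Then $v_0-1=\psi(j)$, $v_1-1=j$ and $v_2-1=j^+$. If $v_t-1$ is not a leaf, then $v_{t+2}-1$ is its last child. So the first $t$ for which $P_{v_t}$ is not injective is
$$t_1=\min\{2\rho(j)+1,\ 2\rho(j^+)+2\}.$$
If $v_t<v_{t+1}$ and $v_{t+1}-1$ is not a leaf, then $v_{t+2}\leq f(v_{t+1}-1)<v_{t+3}$. Hence $\Omega^t(I_j)\neq0$ for $t\leq t_1$, and its projective cover is $P_{v_t}$.
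\end{proof}

The first half of the following proof is the chain argument of \cite{MMZ}.

\begin{theorem}\label{thm:bound}
A non-selfinjective Nakayama algebra $A$ with $n$ simple modules satisfies
$$\sdomdim(A)\leq 2n-\Def(A)-1.$$
For each $r$ with $1\leq r\leq n-1$, equality holds for some CNakayama algebra of defect $r$.
\end{theorem}

\begin{proof}
Passing to $A^{\op}$, we may consider instead the sum $\Sigma$ of the numbers $\codomdim(I_j)$, taken over the $\Def(A)$ classes modulo $n$ of non-last integers $j$.

The \emph{chain} of such a $j$ consists of $j$, its last child, the last child of that, and so on. From any member of the chain we recover $j$, and the position of that member, by applying $\psi$ until we meet a non-last integer. So modulo $n$ the chains are disjoint and have no repetitions. This gives $\sum_j(\rho(j)+1)\leq n$, and therefore
$$\Sigma\leq\sum_j(2\rho(j)+1)\leq 2n-\Def(A).$$
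Suppose that equality holds. Then the chains cover $\Z/n\Z$, and $\rho(j)\leq\rho(j^+)$ for each non-last $j$. Choose a non-last $j$ with $\rho(j)$ maximal. The last integer $j^+$ lies in the chain of some non-last $j'\neq j^+$. Then $\rho(j')>\rho(j^+)\geq\rho(j)$, a contradiction.

For sharpness take $m=w=1$. Let $L_0$ consist of $r-1$ single nodes, and let $R_0$ be a path with $n-r$ nodes. By Lemma \ref{lem:basic}(4) this is a CNakayama algebra. The non-last classes are those of the nodes of $L_0$, each contributing $1$ to $\Sigma$, and that of $p_1$, contributing $2(n-r)$. So the defect is $r$ and $\Sigma=2n-r-1$.
\end{proof}

\section{Auslander-Gorenstein Nakayama algebras}

Recall that a plane forest is \emph{steep} if the heights strictly decrease from left to right along its roots and along the children of each node. A tree is steep if it is steep as a forest.

We order the trees of a forest datum by reading $\dots,L_0,R_0,L_1,R_1,\dots$ from left to right, and write $T'\prec T$ if $T'$ comes before $T$. The \emph{end} $\epsilon(T)$ of a tree is the largest $i$ such that $T$ has a node in $\Gamma_i$. By \eqref{eq:gap},
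$$\epsilon(T)=\begin{cases}i+(h(T)+1)w-1&\text{if $T$ is a tree of $L_i$,}\\ i+(h(T)+1)w&\text{if $T$ is a tree of $R_i$.}\end{cases}$$
For $w=1$ this is the label used in the introduction. A \emph{left root} is a root of some $L_i$. Left roots are never last.

\begin{theorem}\label{thm:AG}
The algebra $A$ of a forest datum is Auslander-Gorenstein if and only if the following conditions hold.
\begin{itemize}
\item[(A1)] Every $R_i$ is steep, and every tree of every $L_i$ is steep.
\item[(A2)] If $w\geq2$, then every $L_i$ is empty.
\item[(A3)] If $T$ is a tree of some $L_i$ and $T'\prec T$, then $\epsilon(T')\leq\epsilon(T)$.
\end{itemize}
In this case $\pd(I_j)=2h(j)+1$ for each left root $j$, and $\pd(I_j)=2h(j+1)+2$ for every other non-last $j$.
\end{theorem}

\begin{proof}
If $j$ is last, then $\grade(S_j)=\pd(I_j)=0$. Let $j$ be non-last. As $j\in I_j$ and $j+1\in Y_j$, we have $h(I_j)\geq\lambda(j)$ and $h(Y_j)\geq\lambda(j+1)$. By Proposition \ref{prop:formulas}, the equality $\pd(I_j)=\grade(S_j)$ is therefore equivalent to one of
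\begin{align*}
\text{(O)}\quad &h(I_j)=\lambda(j)\leq\lambda(j+1),\\
\text{(E)}\quad &h(Y_j)=\lambda(j+1)<\lambda(j),
\end{align*}
where the common value on the left is finite.

If $j$ is a left root, then $Y_j$ contains a regular integer and (E) fails. If not, then $Y_j$ contains no regular integer. So $I_j$ contains one by Lemma \ref{lem:basic}(1), and (O) fails. By Lemma \ref{lem:criteria}(1), $A$ is thus Auslander-Gorenstein if and only if (O) holds at all left roots and (E) holds at all other non-last integers. The formulas for $\pd(I_j)$ follow from this.

We also need the following observation. Let $w=1$, and let $j$ be the root of a tree $T$ of $L_i$. Then $I_j$ is the part of $\Gamma_i$ up to $j$. By \eqref{eq:gap}, it consists of the nodes in $\Gamma_i$ of the trees $T'\preceq T$. Such a tree meets $\Gamma_i$ exactly when $\epsilon(T')\geq i$, and then the largest height of its nodes in $\Gamma_i$ is $\epsilon(T')-i$. Hence
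\begin{equation}\label{eq:hI}
h(I_j)=\max_{T'\preceq T}\epsilon(T')-i\qquad\text{and}\qquad h(j)=\epsilon(T)-i.
\end{equation}

Assume that $A$ is Auslander-Gorenstein. Condition (E) gives
$$h(j+1)\leq h(Y_j)<\lambda(j)\leq h(j)$$
for every non-last $j$ that is not a left root. This proves (A1). Let $j$ be a root of $L_i$. If $w\geq2$, then $p_{i+1}\in I_j$, which contradicts (O). This proves (A2). Finally, (O) gives $h(I_j)\leq h(j)$, which is (A3) by \eqref{eq:hI}.

Conversely, assume (A1)--(A3). By (A1), we have $\lambda(v)=h(v)$ for all non-regular $v$. If all $L_i$ are empty, then $\lambda(p_i)=\infty$ for all $i$. Otherwise $w=1$ and
\begin{equation}\label{eq:lambda}
\lambda(p_{i+1})=\epsilon(T_i)-i,
\end{equation}
where $T_i$ is the first tree of the first non-empty forest among $L_{i+1},L_{i+2},\dots$. There are three kinds of non-last integers $j$.

\emph{Case 1: $j$ is neither regular nor a left root.} The heights of $j$ and its larger siblings strictly decrease, so (E) holds.

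\emph{Case 2: $j=p_{i+w}$.} Then $j+1$ is the root of the first tree $T'$ of $R_i$, and $h(Y_j)=\lambda(j+1)=h(T')$. If $\lambda(j)=\infty$, then (E) holds. Otherwise $w=1$, and (A3) and \eqref{eq:lambda} give
$$h(T')=\epsilon(T')-i-1<\epsilon(T_i)-i=\lambda(j).$$
So (E) holds again.

\emph{Case 3: $j$ is the root of a tree $T$ of $L_i$.} Then $w=1$. By (A3) and \eqref{eq:hI}, we have $h(I_j)=\lambda(j)=\epsilon(T)-i$. Moreover $\lambda(j+1)=\epsilon(T'')-i$, where $T''$ is the next tree of $L_i$, or $T''=T_i$ if $j+1=p_{i+1}$. By (A3) we have $\epsilon(T)\leq\epsilon(T'')$, so (O) holds.
\end{proof}

Together with Lemma \ref{lem:basic}(3), this proves the second theorem of the introduction. We next classify the dominant Auslander-Gorenstein algebras. The cyclic ones of global dimension three were found in \cite{STZ}.

\begin{theorem}\label{thm:dominant}
The algebra of a forest datum is dominant Auslander-Gorenstein if and only if {\rm(A2)}, {\rm(A3)} and the following conditions hold.
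\begin{itemize}
\item[(D1)] All trees are paths, and every $R_i$ has at most one tree.
\item[(D2)] If $T$ is the tree of $R_i$ and $T'\prec T$ is a tree of $L_u$ or $R_u$ with $u\equiv i\pmod w$, then $\epsilon(T')<\epsilon(T)$.
\end{itemize}
\end{theorem}

\begin{proof}
Condition (D1) implies (A1). So by Lemma \ref{lem:criteria}(2) we may assume that the algebra is Auslander-Gorenstein. By Proposition \ref{prop:formulas} and Theorem \ref{thm:AG}, the equality $\pd(I_j)=\codomdim(I_j)$ then says that
\begin{align*}
&h(j)=\rho(j)\leq\rho(j^+)&&\text{if $j$ is a left root,}\\
&h(j+1)=\rho(j^+)<\rho(j)&&\text{if $j$ is any other non-last integer.}
\end{align*}
The root of a steep tree satisfies $\rho=h$ only if the tree is a path. So the first line forces the trees of $L_i$ to be paths. For $j=p_{i+w}$ we have $\rho(j^+)\leq h(j^+)\leq h(j+1)$, and the second inequality is strict unless $j^+=j+1$. So the second line forces a non-empty $R_i$ to be a single path. Thus (D1) is necessary.

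Assume (D1). The non-last integers are now the left roots and the $p_{i+w}$ with $R_i\neq\emptyset$. Only the inequalities in the two lines remain to be considered.

Let $j=p_{i+w}$ with $R_i\neq\emptyset$, and let $s\geq1$ be minimal with $R_{i+sw}\neq\emptyset$. Then $\rho(j)=s+h(R_{i+sw})$, and the inequality says that $\epsilon(R_i)<\epsilon(R_{i+sw})$.

Let $j$ be the root of a tree $T'$ of $L_i$, so that $w=1$. If all $R_u$ are empty, then $\rho(j^+)=\infty$ and there is no condition. Otherwise let $s\geq0$ be minimal with $R_{i+s}\neq\emptyset$. Then $\rho(j^+)=s+h(R_{i+s})$, and the inequality says that $\epsilon(T')<\epsilon(R_{i+s})$.

By transitivity, these conditions together are equivalent to (D2).
\end{proof}

\section{Higher Auslander algebras among Nakayama algebras}

In this section $d\geq2$ and $k=\lfloor d/2\rfloor$. The following proposition is the counterpart for forest data of Shen's criterion \cite{Sh2}. We derive it from Theorem \ref{thm:AG}.

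\begin{proposition}\label{prop:minimal}
The algebra of a forest datum is minimal Auslander-Gorenstein of dimension $d$ if and only if some forest is non-empty and the following holds.
\begin{enumerate}
\item For $d=2k$: every $L_i$ is empty, and every $R_i$ is empty or a path with $k$ nodes.
\item For $d=2k+1$: $w=1$, every $R_i$ is empty, and every tree of every $L_i$ is a path with $k+1$ nodes.
\end{enumerate}
\end{proposition}

\begin{proof}
We use Lemma \ref{lem:criteria}(3). The data listed satisfy (A1)--(A3), and Theorem \ref{thm:AG} gives $\pd(I_j)=d$ for all non-last $j$. Conversely, suppose that (A1)--(A3) hold, that non-last integers exist, and that $\pd(I_j)=d$ for all of them.

If $d=2k$, there are no left roots. Taking $j=p_{i+w}$ shows that a non-empty $R_i$ has height $k-1$. A non-last node $j$ of $R_i$ would satisfy $h(j+1)<h(j)\leq k-1$, and hence $\pd(I_j)<d$. So there is no such node, and $R_i$ is a single path.

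If $d=2k+1$, every non-last integer is a left root of height $k$. So the $R_i$ are empty, the trees of the $L_i$ are paths with $k+1$ nodes, and $w=1$ by (A2).
\end{proof}

We now write down these algebras. Let $\mathbf a=(a_1,\dots,a_r)$ be a sequence of integers $a_t>d/2$, with $r\geq1$. Let $w\geq1$, with $w=1$ if $d$ is odd. Put
$$b_t=(a_1+\dots+a_t)-t\lceil d/2\rceil\quad(0\leq t\leq r),\qquad m=b_r.$$
We assume that $m>0$. This only excludes the case that $d$ is odd and all $a_t$ equal $(d+1)/2$. For $i\in\Z$ put
$$x_i=\#\{t\mid 1\leq t\leq r,\ b_t\equiv i \pmod m\},\qquad y_i=x_{i-w}+x_{i-2w}+\dots+x_{i-kw}.$$
Define blocks $B_i$ by
\begin{align*}
B_i&=[\,C_i,\ \underbrace{C_i+x_i,\dots,C_i+x_i}_{y_i}\,],\quad C_i=\sum_{u=i}^{i+w-1}(y_u+1)&&(d\text{ even}),\\
B_i&=[\,y_i+1,\ \underbrace{y_i+x_i+1,\,y_i+x_i,\dots,y_{i+1}+2}_{x_{i-k}},\ \underbrace{y_{i+1}+1,\dots,y_{i+1}+1}_{y_{i+1}}\,]&&(d\text{ odd}).
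\end{align*}
Let $\mathcal H_d^w(\mathbf a)$ be the algebra whose Kupisch series is the concatenation $B_0B_1\cdots B_{m-1}$. The proof below shows that this is indeed a Kupisch series.

\begin{theorem}\label{thm:main}
The connected Nakayama algebras with $n$ simple modules that are minimal Auslander-Gorenstein of dimension $d$ are, up to isomorphism, the following algebras $\mathcal H_d^w(\mathbf a)$ with $a_1+\dots+a_r=n$.
\begin{enumerate}
\item $w=1$, $a_r=d+1$ and $a_t\leq d$ for $t<r$. These are the LNakayama algebras that are higher Auslander algebras of global dimension $d$.
\item $w=1$ and $a_t\leq d$ for all $t$. These are the CNakayama algebras that are higher Auslander algebras of global dimension $d$.
\item $w\geq2$, $d$ is even and there is no upper bound on the $a_t$. These are the ones of infinite global dimension.
\end{enumerate}
The defect of $\mathcal H_d^w(\mathbf a)$ is $r$. Two algebras in the list are isomorphic if and only if they have the same $w$ and their sequences agree up to rotation.
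\end{theorem}

\begin{proof}
A datum as in Proposition \ref{prop:minimal} is determined by $w$, $m$ and the numbers $x_i$ of paths attached to $p_i$. These numbers are not all zero, and for even $d$ they are at most $1$.

List the indices $i$, each repeated $x_i$ times, as $\dots\leq b_0\leq b_1\leq\cdots$. Then $b_{t+r}=b_t+m$, where $r=x_0+\dots+x_{m-1}$. Put $a_t=b_t-b_{t-1}+\lceil d/2\rceil$. The requirement $b_t\geq b_{t-1}$ for odd $d$, and $b_t>b_{t-1}$ for even $d$, says in both cases that $a_t>d/2$. So the data up to shift correspond bijectively to the pairs $(w,\mathbf a)$ described before the theorem, with $\mathbf a$ taken up to rotation.

Each path has $\lceil d/2\rceil$ nodes, so the size is $m+r\lceil d/2\rceil=a_1+\dots+a_r$. Each path accounts for exactly one non-last integer, so the defect is $r$.

To compute the Kupisch series, recall that $c_{v+1}-c_v+1$ is the number of children of $v$. In particular $c_{p_i+1}=c_{p_i}+x_i$.

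Let $d$ be even. By \eqref{eq:gap}, the gap $\Gamma_i$ has $y_i$ elements, and all of them except possibly the last have exactly one child. The first child of $p_i$ is $p_{i+w}$, so $c_{p_i}=p_{i+w}-p_i=C_i$. Thus $B_i$ lists the $c_v$ for $p_i\leq v<p_{i+1}$.

Let $d$ be odd. Then $\Gamma_i=L_{i-k}^{k+1}\cdots L_i^1$ consists of $x_{i-k}$ leaves, followed by $y_{i+1}$ nodes with one child each. The first child of $p_i$ is $p_{i+1}-x_i$, so $c_{p_i}=y_i+1$. Since $y_i+x_i=x_{i-k}+y_{i+1}$, we again obtain $B_i$.

It remains to decide which algebras are linear, cyclic or disconnected. If $w\geq2$, then by Lemma \ref{lem:basic} no $c_v$ equals $1$ and the global dimension is infinite. This is case (3).

Let $w=1$, so that the global dimension is finite. The entries $1$ of the Kupisch series correspond to the $i$ modulo $m$ with $y_i=0$. For $b_{t-1}<i\leq b_t$, we have $y_i=0$ exactly when $i>b_{t-1}+k$. So the number of entries $1$ is
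$$\sum_{t=1}^r\max\{b_t-b_{t-1}-k,\,0\}=\sum_{t=1}^r\max\{a_t-d,\,0\}.$$
This number is $0$ exactly in case (2). It is $1$ exactly when a rotation of $\mathbf a$ is as in case (1). The statement on isomorphisms follows from Proposition \ref{prop:bijection}.
\end{proof}

Deleting the entry $a_r=d+1$ in case (1) gives the first theorem of the introduction. The enumeration follows at once.

\begin{corollary}
Let $\Pi_d=z^{k+1}+z^{k+2}+\dots+z^d$. Count the higher Auslander algebras of global dimension $d$ by their number of simple modules. For LNakayama algebras the generating function is
$$\frac{z^{d+1}}{1-\Pi_d}.$$
For CNakayama algebras it is $\Cyc(\Pi_d)$ if $d$ is even, and $\Cyc(\Pi_d)-z^{k+1}/(1-z^{k+1})$ if $d$ is odd.
\end{corollary}

\begin{example}
Let $n=9$ and $d=3$. The cyclic sequences are $(3,3,3)$ and $(2,2,2,3)$. Up to rotation they give the Kupisch series
$$[2,2,3,2,2,3,2,2,3]\qquad\text{and}\qquad[5,9,8,7,6,5,5,5,5].$$
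So the two examples given in \cite{MMZ} are the only cyclic ones. There are also two linear algebras, with sequences $(2,3,4)$ and $(3,2,4)$. The first has Kupisch series $[3,3,3,4,3,2,2,2,1]$.
\end{example}

\section{The enumeration of Auslander regular Nakayama algebras}

Let $F_h$ count, by number of nodes, the steep forests of height less than $h$, and put $F_{-1}=0$. Let $\theta_h$ count the steep trees of height $h$. Such a tree is a root together with a steep forest of height $h-1$. A steep forest has at most one tree of each height. Hence
$$F_0=1,\qquad\theta_h=z(F_h-F_{h-1}),\qquad F_{h+1}=F_h(1+\theta_h),$$
and the $F_h$ are the polynomials of the introduction. They converge coefficientwise to a power series $F_\infty$.

There are unique power series $E_1,E_2,\dots$ without constant term such that
\begin{equation}\label{eq:E}
E_s=\frac{zF_{s-1}}{1+zF_{s-2}-E_{s+1}}\qquad(s\geq1).
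\end{equation}
Indeed, $E_{s+1}$ modulo $z^l$ determines $E_s$ modulo $z^{l+1}$. The series $E_1$ is the continued fraction of the introduction.

\begin{theorem}\label{thm:count}
Count isomorphism classes of algebras by their number of simple modules.
\begin{enumerate}
\item The Auslander regular LNakayama algebras have generating function $E_1$.
\item The Auslander regular CNakayama algebras have generating function
$$\sum_{s\geq1}\Cyc\left(\frac{E_{s+1}-zF_{s-1}}{1-\theta_{s-1}}\right)=z^2+3z^3+8z^4+18z^5+44z^6+\cdots.$$
\item For each fixed $w\geq2$, the Auslander-Gorenstein Nakayama algebras with parameter $w$ have generating function $\Cyc(zF_\infty)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (3) is immediate from Theorem \ref{thm:AG}. So let $w=1$. Define the \emph{state} $s_i$ as the maximum of $0$ and the numbers $\epsilon(T)-i+1$, where $T$ runs through the trees of the $L_u$ and $R_u$ with $u<i$. Then
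\begin{equation}\label{eq:state}
s_{i+1}=\max\{0,\ s_i-1,\ h(L_i),\ h(R_i)+1\}.
\end{equation}
Iterating \eqref{eq:state} backwards shows that $(s_i)$ is its only periodic solution. Condition (A3) says that the heights of the trees of $L_i$ increase weakly and are at least $s_i-1$. By Lemma \ref{lem:basic}(4), we have $c_{p_i}=1$ exactly when $s_i=0$.

Consider the following directed graph on the states $0,1,2,\dots$. A \emph{step} from $s$ is a pair $(L,R)$, where $R$ is a steep forest and $L$ is a sequence of steep trees whose heights increase weakly and are at least $s-1$. The step has weight $z^{1+|L|+|R|}$, and its target is given by \eqref{eq:state}. By Theorem \ref{thm:AG}, the Auslander regular data up to shift are the closed walks up to rotation. LNakayama algebras correspond to the walks that visit $0$ exactly once, and CNakayama algebras to the walks that avoid $0$.

Put $G_{-1}=1$, and for $h\geq0$ put
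$$G_h=\prod_{0\leq l<h}(1-\theta_l)^{-1},\qquad W_h=F_hG_{h+1}.$$
Let $b\geq\max\{s-1,0\}$. A step from $s$ has target at most $b$ exactly when $h(R)<b$ and $h(L)\leq b$. So the total weight of these steps is $zW_b/G_{s-1}$.

For $s\geq1$, let $\widetilde E_s$ be the weight of the walks that start at $s$ and stop on first reaching $s-1$. A step lowers the state by at most one. Splitting off the first step therefore gives
$$G_{s-1}\widetilde E_s=zW_{s-1}+z\sum_{b\geq s}(W_b-W_{b-1})\,\widetilde E_b\widetilde E_{b-1}\cdots\widetilde E_s.$$
From this equation subtract $\widetilde E_s$ times the same equation for $s+1$. The result is
$$G_{s-1}\widetilde E_s-G_s\widetilde E_s\widetilde E_{s+1}=zW_{s-1}(1-\widetilde E_s).$$
Dividing by $G_s$, we obtain
$$\widetilde E_s\,(1-\theta_{s-1}+zF_{s-1}-\widetilde E_{s+1})=zF_{s-1}.$$
Since $zF_{s-1}-\theta_{s-1}=zF_{s-2}$, this is \eqref{eq:E}. Thus $\widetilde E_s=E_s$.

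The steps from $0$ and from $1$ are the same and have the same targets. So the walks from $0$ that stop on their first return to $0$ have weight $E_1$. This proves (1).

For $s\geq1$, let $X_s$ be the weight of the non-empty walks from $s$ to $s$ whose intermediate states all exceed $s$. The closed walks with smallest state $s$ are counted up to rotation by $\Cyc(X_s)$. A walk counted by $E_s$ is a sequence of walks counted by $X_s$, followed by one step from $s$ to $s-1$. Hence
$$E_s=\frac1{1-X_s}\cdot\frac{zW_{s-1}}{G_{s-1}}=\frac{zF_{s-1}}{(1-X_s)(1-\theta_{s-1})}.$$
Comparison with \eqref{eq:E} gives $X_s=(E_{s+1}-zF_{s-1})/(1-\theta_{s-1})$, which proves (2).
\end{proof}

\section{The spectrum of the linear quiver}

Let $Q_{L_n}$ be the linearly oriented line with $n$ vertices. Its \emph{spectrum} $\zeta_{(Q_{L_n},K)}$ is the set of global dimensions of the higher Auslander algebras with this quiver. The spectra of the line and of the cycle were asked for in \cite{MMZ}, and Sen \cite{Sen} computed the one for the cycle.

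\begin{theorem}\label{thm:spectrum}
Let $n\geq3$. The spectrum $\zeta_{(Q_{L_n},K)}$ consists of $n-1$ and the integers $d$ with $2\leq d\leq\frac{2n}{3}-1$, with the following exceptions: $d=2$ is missing if $n$ is even, and $d=\frac n2-1$ is missing if $n\equiv2\pmod4$.
\end{theorem}

\begin{proof}
Put $k=\lfloor d/2\rfloor$ and $N=n-d-1$. By Theorem \ref{thm:main}, $d$ lies in the spectrum if and only if $N=0$ or $l(k+1)\leq N\leq ld$ for some $l\geq1$. The inequality $N\geq k+1$ is equivalent to $3d\leq2n-3$.

For $d=2$ the admissible $N$ are the even ones, so $n$ must be odd. Let $d\geq3$. No integer lies between the intervals for $l$ and $l+1$ exactly when $k\leq l(d-k-1)$. This always holds for odd $d$. For even $d$ it holds when $l\geq2$, while for $l=1$ the single value $N=d+1$ is skipped. This value corresponds to $n=2d+2$.
\end{proof}

For $n=9$ we obtain $\{2,3,4,5,8\}$, in agreement with the computer calculation in \cite{MMZ}.

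We close with a question. Theorem \ref{thm:count} determines the number of Auslander regular LNakayama algebras for every $n$, but we have no closed formula for the individual coefficients.

\begin{question}
How do the coefficients of $E_1$ behave asymptotically, and is $E_1$ transcendental over $\mathbb Q(z)$?
\end{question}

\begin{thebibliography}{KMMRS}

\bibitem[ARS]{ARS} M. Auslander, I. Reiten, S. Smal\o: \emph{Representation Theory of Artin Algebras.} Cambridge University Press, 1995.

\bibitem[CIM]{CIM} A. Chan, O. Iyama, R. Marczinzik: \emph{Dominant Auslander-Gorenstein algebras and mixed cluster tilting.} arXiv:2210.06180.

\bibitem[FS]{FS} P. Flajolet, R. Sedgewick: \emph{Analytic Combinatorics.} Cambridge University Press, 2009.

\bibitem[Gus]{Gus} W. H. Gustafson: \emph{Global dimension in serial rings.} J. Algebra 97 (1985), 14--16.

\bibitem[HSZ]{HSZ} Z. Han, D. Shen, J. Zhou: \emph{Resolution quivers and the QF-1 property of higher Auslander Nakayama algebras.} arXiv:2610.34716.

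\bibitem[Iya]{Iya} O. Iyama: \emph{Auslander correspondence.} Adv. Math. 210 (2007), 51--82.

\bibitem[IS]{IS} O. Iyama, \O. Solberg: \emph{Auslander-Gorenstein algebras and precluster tilting.} Adv. Math. 326 (2018), 200--240.

\bibitem[Kla]{Kla} V. Kl\'asz: \emph{The Auslander-Gorenstein condition for monomial algebras.} arXiv:2508.06957.

\bibitem[KKM]{KKM} V. Kl\'asz, M. Kleinau, R. Marczinzik: \emph{Classification of Auslander-Gorenstein monomial algebras: The acyclic case.} arXiv:2604.02146.

\bibitem[KM]{KM} V. Kl\'asz, R. Marczinzik: \emph{A survey on Auslander-Gorenstein algebras.} arXiv:2508.19079.

\bibitem[KMMRS]{KMMRS} V. Kl\'asz, R. Marczinzik, A. Mellit, M. Rubey, C. Stump: \emph{On the global dimension of Nakayama algebras.} arXiv:2503.18415.

\bibitem[KMT]{KMT} V. Kl\'asz, R. Marczinzik, H. Thomas: \emph{Auslander regular algebras and Coxeter matrices.} Preprint, 2025.

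\bibitem[Mad]{Mad} D. Madsen: \emph{Projective dimensions and Nakayama algebras.} Fields Inst. Commun. 45 (2005), 247--265.

\bibitem[MMZ]{MMZ} D. O. Madsen, R. Marczinzik, G. Zaimi: \emph{On the classification of higher Auslander algebras for Nakayama algebras.} J. Algebra 556 (2020), 776--805; arXiv:1910.04633.

\bibitem[Rin1]{Rin1} C. M. Ringel: \emph{The Gorenstein projective modules for the Nakayama algebras. I.} J. Algebra 385 (2013), 241--261.

\bibitem[Rin2]{Rin2} C. M. Ringel: \emph{Linear Nakayama algebras which are higher Auslander algebras.} arXiv:2104.13806.

\bibitem[Sen]{Sen} E. Sen: \emph{Nakayama algebras which are higher Auslander algebras.} arXiv:2009.03383.

\bibitem[STZ]{STZ} E. Sen, G. Todorov, S. Zhu: \emph{Defect invariant Nakayama algebras.} arXiv:2406.00254.

\bibitem[Sh1]{Sh1} D. Shen: \emph{A note on homological properties of Nakayama algebras.} arXiv:1610.02615.

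\bibitem[Sh2]{Sh2} D. Shen: \emph{The resolution quiver of Nakayama algebras which are minimal Auslander-Gorenstein.} arXiv:2511.14180.

\bibitem[Sh3]{Sh3} D. Shen: \emph{A Serre-type criterion for $n$-Gorenstein rings and its application to Nakayama algebras.} arXiv:2607.17497.

\end{thebibliography}

\end{document}
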